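\documentclass[11pt,reqno]{amsart}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\fraku}{\mathfrak{u}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
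\title{Fano threefolds with the maximal number of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Burkhardt quartic, with $45$ nodes, and the Humbert desmic line complex, with $34$ nodes, have the maximal number of nodes among prime Fano threefolds of genus $3$ and $4$. We find the maximum in every higher genus. For $g=5,6,7,8,9,10,12$, it is equal to $27,22,18,16,13,12,9$. It coincides with the number of moduli if $g\le 7$ and exceeds it if $g\ge 8$. We also prove that a nodal prime Fano threefold of genus at most $7$ has a finite group of automorphisms.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{nodal prime Fano threefold of genus $g$} is a complex threefold $X\subset \bbP^{g+1}$ of degree $2g-2$, embedded by $|-K_X|$, with $\Pic(X)=\bbZ K_X$ and with at most ordinary double points as singularities. The genus takes the values $3,\ldots,10$ and $12$. How many nodes can such a threefold have?

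For $g=3$, that is, for quartics in $\bbP^4$, the answer is $45$. The bound is due to Varchenko \cite{Varchenko} and Friedman \cite{Friedman}, and only the Burkhardt quartic attains it \cite{JSV}. For $g=4$, Dolgachev and Kond\=o \cite{DK} proved that an intersection of a quadric and a cubic in $\bbP^5$ has at most $34$ nodes, and that Humbert's cubic complex of lines, which comes from three desmic tetrahedra, has exactly this many. Their argument passes to a cubic hypersurface in $\bbP^6$ and is special to this genus.

For arbitrary $g$, Namikawa \cite{Namikawa} gave the bound $19+h_g$, where $h_g$ is the Hodge number $h^{1,2}$ of a smooth prime Fano threefold of genus $g$. More is known under additional assumptions. A factorial $X$ has at most $h_g$ nodes (see \cite{ProkhorovNumber}). If $X$ contains no planes, the minimal model program bounds the rank of its class group, and hence the number of its nodes \cite{Kaloghiros}, \cite{Prokhorov}. Threefolds with one node are classified in \cite{KP}.

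In this paper, we determine the maximal number $\mu(g)$ of nodes for every $g$ (see Theorem \ref{main}). It is given in the last row of the following table, where $m_g=18-g+h_g$ is the number of moduli of the smooth threefolds.
\begin{equation}\label{table}
\begin{array}{c|ccccccccc}
g&3&4&5&6&7&8&9&10&12\\ \hline
h_g&30&20&14&10&7&5&3&2&0\\
19+h_g&49&39&33&29&26&24&22&21&19\\
m_g&45&34&27&22&18&15&12&10&6\\ \hline
\mu(g)&45&34&27&22&18&16&13&12&9
\end{array}
\end{equation}
Thus, the threefolds of Burkhardt and Humbert are the first two members of a series that runs through all genera.

We first construct the remaining members. In genus $5$, we use a net of quadrics whose discriminant consists of seven lines. In genera $8$, $9$, and $10$, we use a conic bundle attached to four lines in the plane, and a projection from a line then gives genera $6$ and $7$. In genus $12$, the maximum is attained by a known toric threefold \cite{Galkin}.

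Then, we prove the upper bounds. We start from Friedman's theorem that the nodes can be smoothed independently, which shows that there are at most $m_g+\dim\Aut(X)$ of them. A smooth prime Fano threefold of genus $g\le 10$ has a finite automorphism group \cite{KPS}. This fails for nodal threefolds, and the main work is to find out by how much. We do this by comparing the representation of $\Ga$, or of a torus, on $H^0(X,-K_X)$ with the Euler characteristic of its fixed locus.

\section{Nodal Fano threefolds}
We work over $\bbC$. A \emph{node} is an ordinary double point, and $e(\cdot)$ is the topological Euler characteristic. We will use the following known results.

\begin{theorem}\label{known}
Let $X$ be a projective threefold with at most nodes, with $-K_X$ ample, $\Pic(X)=\bbZ K_X$, and $(-K_X)^3=2g-2$.
\begin{itemize}
\item[(1)] $H^2(X,T_X)=0$, and $X$ admits a smoothing \cite{Friedman}, \cite{Namikawa}.
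\item[(2)] The Picard group of a smoothing $X_t$ is generated by $K_{X_t}$ \cite{JR}. In particular, $g\le 12$ and $g\ne 11$, and the numbers $h_g$ are as in \eqref{table} {\rm(}see \cite{IP}{\rm)}.
\item[(3)] If $g\ge 5$, then $-K_X$ is very ample. If $g\ge 7$, then the image of $X$ in $\bbP^{g+1}$ is an intersection of quadrics \cite[\S 4]{Prokhorov}.
\end{itemize}
\end{theorem}

From now on, $X$ denotes a nodal prime Fano threefold of genus $g$, with $N$ nodes and with smooth locus $X^\circ$. We put $V=H^0(X,-K_X)$, so that $\dim V=g+2$. The threefold $X$ is arithmetically Cohen--Macaulay, and its general curve section is a canonical curve. By Petri's theorem, its ideal is generated by quadrics if $g\ge 7$, and by quadrics and cubics if $g=6$.

Let $T^1\cong \bbC^N$ be the sum of the spaces of first order deformations of the nodes.

\begin{proposition}\label{basic}
The Hilbert scheme of $\bbP^{g+1}$ is smooth at $[X]$, and its tangent space surjects onto $T^1$. We have
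\begin{equation}\label{moduli}
N+h^1(X,T_X)=m_g+\dim\Aut(X).
\end{equation}
For every connected solvable subgroup $G$ of $\Aut(X)$, we have
\begin{equation}\label{euler}
e(X^G)-N=e(X^G\cap X^\circ)=4-2h_g.
\end{equation}
\end{proposition}

\begin{proof}
By Theorem \ref{known} (1), $\Ext^2(\Omega_X,\calO_X)=0$, and $\Ext^1(\Omega_X,\calO_X)$ is an extension of $T^1$ by $H^1(T_X)$. The Euler sequence gives $h^0(T_{\bbP^{g+1}}|_X)=(g+2)^2-1$ and $h^1(T_{\bbP^{g+1}}|_X)=0$. Hence, the normal bundle $\calN$ of $X$ has $H^1(\calN)=0$, the map $H^0(\calN)\to T^1$ is surjective, and
\[
h^0(\calN)=(g+2)^2-1-h^0(T_X)+h^1(T_X)+N.
\]
This is the dimension of the Hilbert scheme at $[X]$, and also at a nearby smooth $X_t$. By Riemann--Roch and Nakano vanishing, $h^1(T_{X_t})-h^0(T_{X_t})=m_g$. This proves \eqref{moduli}.

The Milnor fiber of a node is homotopy equivalent to $S^3$, so $e(X^\circ)=e(X_t)=4-2h_g$. The group $G$ fixes every node, and passing to the fixed locus of $\Ga$ or $\Gm$ does not change the Euler characteristic \cite{BB}. This proves \eqref{euler}.
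\end{proof}

\section{A net of quadrics}
Consider the following quadratic forms in the variables $a,b,c,d,u,v,w$:
\[
q_1=a^2+d^2+u(v+w),\quad q_2=b^2+d^2+v(u+w),\quad q_3=c^2+d^2+w(u+v).
\]
Up to a constant, the discriminant of $xq_1+yq_2+zq_3$ is
\[
xyz(x+y+z)(x+y)(y+z)(x+z).
\]
These seven lines have six triple points and three double points. Up to permutations of the coordinates, the triple points are $[1,0,0]$ and $[0,1,-1]$, and the double point is $[1,1,-1]$. The permutations are induced by symmetries of the net.

\begin{proposition}\label{genus5}
The base locus $X_5\subset\bbP^6$ of the net is a nodal prime Fano threefold of genus $5$ with $27$ nodes.
\end{proposition}

\begin{proof}
The differentials of $q_1,q_2,q_3$ are dependent at $P\in X_5$ if and only if $P$ lies in the vertex of a quadric from the net. At a quadric of corank one with vertex $P$, the differential of the discriminant is a nonzero multiple of $q\mapsto q(P)$. At a quadric of higher corank, it vanishes. So, only the nine singular points of the discriminant curve contribute.

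The vertex of $q_1$ is the plane $a=d=u=v+w=0$. It meets $X_5$ in the four reduced points $b^2=c^2=v^2$. The vertex of $q_2-q_3$ is the plane $b=c=u=v-w=0$. It meets $X_5$ in the four reduced points $a^2=-d^2=v^2$. At each of these points, the intersection of two other generators of the net is a smooth fourfold transversal to the vertex. Hence, the singular quadric cuts out a node on it. We obtain $24$ nodes. They are distinct, because the triple point is determined by the pair of the coordinates $a,b,c,d$ that vanish.

The vertex of $q_1+q_2-q_3=a^2+b^2-c^2+d^2+2uv$ is the point where only $w$ is nonzero. It lies on $X_5$, with the tangent cone $u=v=a^2+b^2-c^2+d^2=0$. This gives three more nodes.

Thus, $X_5$ is a complete intersection with $27$ nodes and no other singularities. By adjunction and the Lefschetz theorem, its Picard group is generated by $-K_{X_5}=\calO(1)$.
\end{proof}

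\section{Quadrilaterals and Fano threefolds}
Let $f$ be the equation of four distinct lines in $\bbP^2$, and let $Z$ be a set of $k$ of their intersection points. We consider three cases.
\begin{itemize}
\item $k=6$: the lines form a complete quadrilateral, and $Z$ is the set of its vertices.
\item $k=5$: the lines form a complete quadrilateral, and $Z$ omits one vertex.
\item $k=4$: exactly three of the lines pass through a point $p_0$, and $Z$ is the set of all intersection points.
\end{itemize}
Let $B$ be the blow-up of $Z$, with the exceptional curves $E_p$ and the class $L$ of a line. It is a weak del Pezzo surface of degree $9-k\ge 3$, so $|-K_B|$ has no base points. Its $(-2)$-curves come from the lines through three points of $Z$. The form $f$ defines a reduced nodal curve $C\in|4L-2\sum E_p|$, which contains $E_{p_0}$ if $k=4$. Each $(-2)$-curve is a connected component of $C$. For $k=6,5,4$, the number of $(-2)$-curves is $4,2,1$, and the number of nodes of $C$ is $0,1,3$.

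Let $\bbP$ be the bundle of one-dimensional quotients of $\calO_B(L)^{\oplus 2}\oplus\calO_B(-K_B)$, with the tautological class $\xi$. Its fiber coordinates $x,y,z$ are sections of $\xi-L$, $\xi-L$, and $\xi+K_B$. Define a conic bundle over $B$ by
\[
Y=\{xy=fz^2\}\subset\bbP.
\]
It has one node over each node of $C$, at $x=y=0$, and is smooth elsewhere. Since $Y\sim 2\xi-2L$ and $K_\bbP=-3\xi+2L$, we have $-K_Y=\xi$. This class has no base points, and
\[
(-K_Y)^3=2(K_B^2-K_B\cdot L+L^2)=26-2k.
\]
The conic bundle has two sections $S^+=\{y=z=0\}$ and $S^-=\{x=z=0\}$, on which $\xi$ restricts to $L$.

\begin{proposition}\label{genus8910}
For $k=6,5,4$, the anticanonical model of $Y$ is a nodal prime Fano threefold $X_g$ of genus $g=8,9,10$ with $16,13,12$ nodes, respectively.
\end{proposition}

\begin{proof}
Let $\Gamma\subset Y$ be an irreducible curve with $\xi\cdot\Gamma=0$. If $z$ vanishes on $\Gamma$, then $\Gamma$ is one of the $2k$ curves $E_p\subset S^{\pm}$. Otherwise, $(\xi+K_B)\cdot\Gamma\ge 0$, so $\Gamma$ dominates a $(-2)$-curve. Then $(\xi-L)\cdot\Gamma<0$, and $\Gamma$ is the section $x=y=0$ over that curve.

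These curves are disjoint and lie in the smooth locus of $Y$, and their normal bundles have degree $-2$. A curve of the first kind has self-intersection $-1$ in $S^\pm$. A curve of the second kind is the transversal intersection of two surfaces exchanged by $x\leftrightarrow y$. In both cases, the normal bundle is $\calO(-1)^{\oplus 2}$. Therefore, the anticanonical model $X_g$ is a Fano threefold of genus $14-k$ with
\[
12+4+0=16,\qquad 10+2+1=13,\qquad 8+1+3=12
\]
nodes and no other singularities.

It remains to compute its Picard group. Let $M$ be the pull-back to $Y$ of a line bundle on $X_g$. It is trivial on the contracted curves, so $M|_{S^\pm}=d^\pm L$ for some integers $d^\pm$. The fiber over a point $b\in C$ consists of two lines $\ell_b^+=\{y=0\}$ and $\ell_b^-=\{x=0\}$. The function $\varphi(b)=M\cdot\ell_b^+-M\cdot\ell_b^-$ is constant on each connected component of $C$. We make three observations.

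(a) Over a $(-2)$-curve, the lines $\ell_b^\pm$ sweep out a surface $\bfF_1$. Its negative section is contracted, and $S^\pm$ cuts out a section disjoint from it. Hence, $M\cdot\ell_b^\pm=d^\pm$.

(b) Let $p\in Z$ be a double point of $f$, and let $E_p\cap C=\{b,b'\}$. The surface over $E_p$ is the blow-up of a smooth quadric $xy=uv$ at two points, and the two exceptional curves are contracted in $X_g$. The lines $\ell_b^+=\{y=u=0\}$ and $\ell_{b'}^-=\{x=v=0\}$ belong to one ruling, and $\ell_b^-,\ell_{b'}^+$ belong to the other. Hence, $\varphi(b')=-\varphi(b)$.

(c) If $k=4$, the lines $\ell_b^\pm$ over $E_{p_0}$ sweep out two surfaces $\bfF_1$. Their negative sections lie in $S^\pm$ and are contracted. The two surfaces share the section $x=y=0$, which is disjoint from the negative sections. Hence, $\varphi=0$ on $E_{p_0}$.

If $k\ge 5$, some $E_p$ meets two $(-2)$-curves, and (a), (b) give $d^+=d^-$. If $k=4$, the same follows from (a), (b), (c). Every connected component of $C$ is joined to a $(-2)$-curve by some $E_p$, so $\varphi=0$ on $C$. Thus, $M-d^+\xi$ has degree zero on every component of every fiber, and it comes from $B$. It is trivial on $S^+$, so $M=d^+\xi$. By Theorem \ref{known} (3), $-K_{X_g}$ is very ample.
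\end{proof}

Now, let $k=6$ or $5$. By a \emph{diagonal}, we mean the proper transform of a line that joins two opposite vertices of the quadrilateral, both in $Z$. There are three diagonals if $k=6$ and two if $k=5$, and any two of them meet transversally at one point. A diagonal $\Delta$ is a $(-1)$-curve disjoint from $C$, with $L\cdot\Delta=1$. So, the surface over $\Delta$ is the product of $\Delta$ and a smooth conic. A point of the conic with $xyz\ne 0$ defines a line $\ell$ in the smooth locus of $X_g$. Its normal bundle is $\calO\oplus\calO(-1)$.

\begin{proposition}\label{genus67}
The anticanonical model of the blow-up of $X_8$ {\rm(}resp. $X_9${\rm)} along $\ell$ is a nodal prime Fano threefold of genus $6$ with $22$ nodes {\rm(}resp. of genus $7$ with $18$ nodes{\rm)}.
\end{proposition}

\begin{proof}
Let $m\ne\ell$ be a line on $X_g$ that meets $\ell$. We use the same letter for its proper transform in $Y$. It is not a fiber of $Y\to B$, and neither $x$ nor $z$ vanishes on it identically. Hence, $L\cdot m\le 1$ and $-K_B\cdot m\le 1$. Its image $R$ in $B$ meets $\Delta$, so it is not contained in $C$. It follows that $R$ is one of the two curves $E_p$ that meet $\Delta$, or another diagonal.

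The surface $Y_R$ over $R$ meets $\ell$ transversally at one point. If $R=E_p$, two lines of the quadric $xy=uv$ pass through this point. They avoid the four coordinate points, which are the only possible nodes of $X_g$ on the quadric. If $R$ is a diagonal, one line of $Y_R$ passes through this point, and $xyz\ne 0$ along it. Thus, $\ell$ meets exactly six lines if $g=8$, and five lines if $g=9$. All of them lie in the smooth locus.

The anticanonical system of the blow-up $X'$ defines the projection from $\ell$, and $(-K_{X'})^3=2g-6$. The class $-K_{X'}$ is ample on the exceptional divisor. Since $X_g$ is an intersection of quadrics and contains no plane through $\ell$, each plane through $\ell$ contains at most one other curve of $X_g$, which is then a line. So, the contracted curves are the proper transforms of the lines $m$, and they are disjoint. Each of them has self-intersection $-1$ on the proper transform of $Y_R$, and hence is contracted to a node.

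We obtain Fano threefolds of degrees $10$ and $12$ with $16+6$ and $13+5$ nodes. Their Picard number is one, because that of $X'$ is two. Their degrees are cube-free, so their Picard groups are generated by the canonical class. Again, Theorem \ref{known} (3) gives very ampleness.
\end{proof}

\section{Linear sections through the nodes}
We now turn to the upper bounds. The fixed locus of a connected group of automorphisms is a union of linear sections of $X$. In this section, we collect three facts about such sections.

Let $\Pi\subset X$ be a plane, let $\calI$ be its ideal sheaf, and let $Z$ be the set of nodes of $X$ on $\Pi$. Near a node, we can write $X=\{x_1x_2=x_3x_4\}$ and $\Pi=\{x_1=x_3=0\}$, so $\calI/\calI^2$ is locally isomorphic to the maximal ideal of the point in $\Pi$. By adjunction, $\calI/\calI^2\cong\calI_Z(2)$. The sections from $V$ that vanish on $\Pi$ generate $\calI(1)$. Hence, their images form a space of cubics
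\[
W_\Pi\subset H^0(\Pi,\calI_Z(3))
\]
that generates $\calI_Z(3)$. In particular, a plane contains at most nine nodes.

\begin{lemma}\label{plane}
Assume $g\ge 7$. Then $\dim W_\Pi\ge 4$. If $\dim W_\Pi=4$, no conic contains $Z$. If $\dim W_\Pi=5$, at most one conic contains $Z$.
\end{lemma}

\begin{proof}
Put $n=\dim W_\Pi$, and define a vector bundle $\calK$ on $\Pi$ by
\[
0\to\calK\to W_\Pi\otimes\calO_\Pi\to\calI_Z(3)\to 0.
\]
The relations among the generators of $(\calI/\calI^2)(1)$ come from the equations of $X$, which are quadrics. So, their coefficients are linear forms, and $\calK(1)$ is globally generated. Since $c_1(\calK(1))=n-4$, we have $n\ge 4$. If $n=4$, then $\calK(1)$ is trivial, and the sequence gives $H^0(\calI_Z(2))=0$. If $n=5$, then $6-\#Z=c_2(\calK(1))\le c_1(\calK(1))^2=1$. Thus, $Z$ has at least five points. No four of them are collinear, because $Z$ is cut out by cubics. This proves the last assertion.
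\end{proof}

\begin{lemma}\label{curve}
Let $\Gamma\subset X$ be a line, or a one-dimensional irreducible component of the fixed locus of a torus. Then $e(\Gamma\cap X^\circ)\ge-\deg\Gamma$.
\end{lemma}

\begin{proof}
In both cases, $\Gamma\cap X^\circ$ is smooth, and there are $s_1,s_2\in V$ that generate the ideal of $\Gamma$ at its general point. Locally, represent them by functions $f_1,f_2$, and let $\omega$ be a generator of $\omega_X$. The vector field
\[
\phi\mapsto (df_1\wedge df_2\wedge d\phi)/\omega
\]
is regular and tangent to $\Gamma$. Like any vector field, it vanishes at the nodes. These local fields define a nonzero section of $T_{\tilde\Gamma}\otimes\calO(2)\otimes\omega_X=T_{\tilde\Gamma}(1)$ on the normalization $\tilde\Gamma$, which vanishes at all points over the nodes. So, there are at most $e(\tilde\Gamma)+\deg\Gamma$ such points.
\end{proof}

\begin{lemma}\label{nine}
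Let $F\subset\bbP^4$ be a connected closed subset of dimension at most two that is cut out by quadrics. Then $e(F)\le 9$.
\end{lemma}

\begin{proof}
Let $\delta_i$ be the total degree of the components of $F$ of dimension $i$. The sum of $2^{\dim A}\deg A$ over the components $A$ of a closed set does not increase when we intersect the set with a quadric. Hence, $4\delta_2+2\delta_1\le 16$.

Suppose $\delta_2\le 2$. Start with the union of the surfaces in $F$, or with a point if there are none. This set is connected, and its Euler characteristic is at most $1+2\delta_2$. Add the curves one at a time, keeping the union connected. Each of them increases the Euler characteristic by at most one. So, $e(F)\le 1+2\delta_2+\delta_1\le 9$.

Suppose $\delta_2\ge 3$. Let $\Sigma$ be the base surface of a general pencil of quadrics through $F$. The total space of the pencil has Euler characteristic $5+e(\Sigma)$. A quadric in $\bbP^4$ has Euler characteristic $4$ if its rank is odd, and $5$ if its rank is even. The rank drops for at most five members of the pencil. Hence, $5+e(\Sigma)\le 13$. Either $F=\Sigma$, or $\Sigma=F\cup\Pi$ for a plane $\Pi$. In the second case, $F\cap\Pi$ is cut out by conics, so $e(F)=e(\Sigma)-3+e(F\cap\Pi)\le 8-3+4$.
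\end{proof}

\section{Actions of the additive group}
Suppose that $\Ga$ acts non-trivially on $X$, and let $D$ be the corresponding nilpotent operator on $V$. The fixed locus is cut out by the sections from $DV$. So, it lies in a linear space of dimension $g+1-\rank D$. Our goal is to bound this rank from below.

By Rosenlicht's theorem, $\bbC(X)=\bbK(t)$, where $\bbK$ is the field of invariants and $\Ga$ acts by translations of $t$. Choose a transcendence basis $y_1,y_2$ of $\bbK$, and write each $s\in V$ as
\[
s=f_s\cdot\partial_t\wedge\partial_{y_1}\wedge\partial_{y_2}.
\]
Then $D$ acts on $f_s$ as $\partial/\partial t$, so $f_s\in\bbK[t]$. The function $\nu=-\deg_t$ is a divisorial valuation of $\bbC(X)$, with the uniformizer $u=1/t$ and the residue field $\bbK$. Let $A\ge 1$ be its log discrepancy with respect to $X$. Let $\nu(s)$ denote the value of $\nu$ on a local equation of the divisor of $s$. Since $\partial_t=-u^2\partial_u$, we have
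\[
\nu(s)=(2-\deg f_s)+(A-1)=A+1-\deg f_s.
\]
For $0\le j\le A+1$, let $\Lambda_j\subset\bbK$ be the space of coefficients of $t^{A+1-j}$ in the polynomials $f_s$ with $\nu(s)\ge j$. Put $\alpha_j=\dim_\bbC\Lambda_j$. The center of $\nu$ on $X$ spans a linear space of dimension $\alpha_0-1$. Applying $D$, we see that $\Lambda_j\subset\Lambda_{j+1}$. The kernel of $D$ has dimension $\alpha_{A+1}$. Thus,
\begin{equation}\label{alphas}
1\le\alpha_0\le\alpha_1\le\cdots\le\alpha_{A+1},\qquad \rank D=\alpha_0+\cdots+\alpha_A.
\end{equation}
Fix $s_0\in V$ with $\nu(s_0)=0$. Dividing all $f_s$ by an element of $\bbK$, we may assume that $f_{s_0}$ is monic. Then $1\in\Lambda_0$, and, if $\nu(s)=j$, the initial term of $s/s_0$ belongs to $\Lambda_ju^j$.

\begin{proposition}\label{rank}
We have $\rank D\ge 6$. If $g\ge 7$, then $\rank D\ge 8$.
\end{proposition}

\begin{proof}
\emph{Case 1: the center of $\nu$ is a surface.} Here $A=1$ and $\alpha_0\ge 3$, so $\rank D\ge 6$. If $\alpha_0\ge 4$, then $\rank D\ge 8$. If $\alpha_0=3$, the center is a plane $\Pi$, and $\alpha_1=\dim W_\Pi$. The map $H^0(\calO_\Pi(1))\to W_\Pi$ induced by $D$ is the multiplication by the class of $2u$, which is a rational section $q_D$ of $\calI/\calI^2=\calI_Z(2)$. Its product with every linear form is regular, so $q_D$ is the equation of a conic through $Z$. If $g\ge 7$, Lemma \ref{plane} gives $\alpha_1\ge 5$.

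\emph{Case 2: the center is a curve $\Gamma$.} Here $A\ge 2$ and $\alpha_0\ge 2$. By \eqref{alphas}, we may assume that $A=\alpha_0=2$. Then $\Gamma$ is a line, and $\nu$ is the order of vanishing along it. Two sections from $V$ generate the ideal of $\Gamma$ at its general point, and the residue of their ratio is transcendental over $\bbC(\Gamma)$. Since $\Lambda_0\subset\bbC(\Gamma)$, we have $\Lambda_1\ne\Lambda_0$. So, $\rank D\ge 2+3+3$.

\emph{Case 3: the center is a point $P$.} Extend $s_0$ to a basis of $V$ compatible with the filtration by $\nu$. Among the ratios $s/s_0$ of its elements, choose a minimal system of generators of the maximal ideal $\mathfrak m_P$. Since $\alpha_1\ge 1$, we have $\nu(\mathfrak m_P)=1$. For three of the generators, write
\[
dx_1\wedge dx_2\wedge dx_3=J\omega,
\]
where $\omega$ generates $\omega_X$ at $P$. If $P$ is smooth, $J$ is a unit. If $P$ is a node, the four functions $J$ generate $\mathfrak m_P$. In both cases, we can choose $x_1,x_2,x_3$ with $\nu(J)\le 1$. Let $j_1\le j_2\le j_3=j$ be their orders, and let $\tau$ be the transcendence degree of the field generated by their initial terms. These terms lie in $\bbC(\Lambda_j,u)$, and $1\in\Lambda_j$. Hence, $\tau\le\min(3,\alpha_j)$.

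The forms $dx_i/x_i$ belong to the free module with the basis $du/u,dy_1,dy_2$ over the valuation ring. Modulo $u$, they are the logarithmic differentials of the initial terms, so they span a space of dimension $\tau$. Therefore, their wedge product is divisible by $u^{3-\tau}$. The order of $\omega$ in this basis is $A$. We obtain $\nu(J)+A\ge j_1+j_2+j_3+3-\tau$, and hence,
\[
A\ge j_1+j_2+j_3+2-\tau.
\]

If $\alpha_j=1$, the orders are distinct, so $A\ge 7$ and $\rank D\ge 8$. If $\alpha_j=2$, then $j\ge 2$ and $A\ge j+2$, so $\rank D\ge j+6\ge 8$. If $\alpha_j\ge 3$, then $A\ge j+1$ and $\rank D\ge j+3(A+1-j)$. This is at least $8$ unless $A=2$. The only valuation with $A=2$ centered at a point is given by the exceptional quadric over a node. For this valuation, $\alpha_1=4$ and $\rank D\ge 9$.
\end{proof}

We will use the fact that the fixed locus of a unipotent group on $X$ is nonempty and connected \cite{Horrocks}.

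\begin{corollary}\label{additive}
If $g\le 7$, then $\Aut(X)$ does not contain $\Ga$. If $8\le g\le 10$ and $\Aut(X)$ contains $\Ga$, then $N\le 2h_g+5$.
\end{corollary}

\begin{proof}
Let $F$ be the fixed locus of $\Ga$. If $g\le 7$, Proposition \ref{rank} shows that $F$ is a point or a line. By Lemma \ref{curve}, $e(F\cap X^\circ)\ge -1$, which contradicts \eqref{euler}. If $8\le g\le 10$, then $F$ lies in $\bbP^3$, and we apply Lemma \ref{nine} and \eqref{euler}.
\end{proof}

\begin{corollary}\label{additive2}
If $g=12$ and $\Aut(X)$ contains $U=\Ga^2$, then $N\le 5$.
\end{corollary}

\begin{proof}
Let $\fraku$ be the Lie algebra of $U$. It is enough to show that $\dim\fraku V\ge 9$. Indeed, $X^U$ then lies in $\bbP^4$, and we conclude by Lemma \ref{nine} and \eqref{euler}.

Suppose that $\dim\fraku V\le 8$. By Proposition \ref{rank}, $DV=\fraku V$ has dimension $8$ for every nonzero $D\in\fraku$. Since $\fraku$ is commutative, the space $V^{(j)}=D^jV$ does not depend on $D$ for any $j$. We have $\dim V^{(j)}/V^{(j+1)}=\alpha_{A+1-j}$, and every nonzero $D$ maps $V^{(j)}/V^{(j+1)}$ onto $V^{(j+1)}/V^{(j+2)}$. A pencil of square matrices contains a singular matrix, so the sequence $\alpha_j$ is strictly increasing.

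If $A\ge 3$, this gives $\rank D\ge 10$. If $A=2$, it gives $\rank D\ge 2+3+4$ when the center is a curve, and $\rank D\ge 1+4+5$ when it is a point. Therefore, $A=1$ and $(\alpha_0,\alpha_1)=(3,5)$. Thus, for each $D$, the center is a plane on which all sections from $\fraku V$ vanish. The set $X^U$ contains finitely many planes, so two non-proportional operators $D,D'$ have the same center $\Pi$. By Lemma \ref{plane}, $q_{D'}=cq_D$ for a constant $c$. Then all sections from $(D'-cD)V=\fraku V$ vanish doubly along $\Pi$. But $Ds_0$ vanishes along $\Pi$ to order one, a contradiction.
\end{proof}

\section{Actions of tori}
Let a torus $T$ act faithfully on $X$, and let $V=\bigoplus V_w$ be the weight decomposition for its natural action on $-K_X$. Let $\bbP_w$ be the linear space, of dimension $\dim V_w-1$, on which all other weight spaces vanish. Then $X^T$ is the disjoint union of the sets $X\cap\bbP_w$. We say that the points of $X\cap\bbP_w$ have \emph{weight} $w$.

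Let $P$ be such a point, and choose $s_0\in V_w$ with $s_0(P)\ne 0$. Choose weight vectors $s_1,\ldots,s_n\in V$ such that the functions $x_i=s_i/s_0$ form a basis of $\mathfrak m_P/\mathfrak m_P^2$. We call them the \emph{coordinate sections} at $P$. Put $a_i=w-\wt(s_i)$. If $P$ is smooth, then $s_0$ is a unit times $\partial_{x_1}\wedge\partial_{x_2}\wedge\partial_{x_3}$. If $P$ is a node, its equation becomes $x_1x_2=x_3x_4$ after an equivariant change of formal coordinates, and $\omega_X$ is generated by $dx_1\wedge dx_2\wedge dx_3/x_3$. In the two cases, we obtain
\begin{equation}\label{local}
w=a_1+a_2+a_3,\qquad\text{resp.}\qquad w=a_1+a_2=a_3+a_4.
\end{equation}
In both cases, the fixed locus is given locally by the vanishing of the $x_i$ with $a_i\ne 0$, and
\begin{equation}\label{sum}
\wt(s_1)+\cdots+\wt(s_n)=2w.
\end{equation}

First, let $T=\Gm$. Denote by $n_+,n_0,n_-$ the total dimensions of the spaces $V_w$ with $w>0$, $w=0$, $w<0$. Taking the limit of a general orbit, we see that the largest weight $w_+$ of $V$ is the weight of some fixed point. At a general point of a fixed surface, only one $a_i$ is nonzero. Hence, such a surface has the largest or the smallest weight.

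\begin{lemma}\label{extreme}
Let $F$ be an irreducible component of the fixed locus of weight $w_+$.
\begin{itemize}
\item[(1)] If $\dim F\le 1$, then $n_+\ge 4$, and $V$ has at least two different positive weights.
\item[(2)] If $\dim F=2$, then $w_+=1$, $n_+\ge 3$, and $n_0\ge 2$.
\item[(3)] If $n_+=3$, then $F$ is a plane. If, moreover, $g\ge 7$, then $n_0\ge 4$.
\end{itemize}
\end{lemma}

\begin{proof}
At any point of $F$, all $a_i$ are non-negative. In case (1), take a general point of $F$. Either it is smooth and at most one $a_i$ vanishes, or it is a node and no $a_i$ vanishes. By \eqref{local}, the sections $s_0,\ldots,s_n$ have positive weights, which are not all equal.

In case (2), the $a_i$ at a general point are $0,0,1$, because the action is faithful. So, $w_+=1$ and $n_+=\dim V_1\ge 3$, with equality only if $F$ is a plane. Applying what we have proved to the inverse action, we get $n_-\ge 3$. Thus, $F$ lies in more than one hyperplane. Since $\Pic(X)=\bbZ K_X$, it is not a Cartier divisor, and it contains a node. At this node, $a_1+a_2=a_3+a_4=1$, so two coordinate sections have weight zero.

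Finally, the sections of negative weight vanish doubly along a fixed plane $F$ of weight $1$. Hence, $W_F$ is a quotient of $V_0$, and (3) follows from Lemma \ref{plane}.
\end{proof}

\begin{proposition}\label{rankone}
If $g\le 7$, then $\Aut(X)$ does not contain $\Gm$.
\end{proposition}

\begin{proof}
We have $n_++n_0+n_-=g+2\le 9$, and we apply Lemma \ref{extreme} to the action and to its inverse.

Suppose that there is a fixed surface. If $g=7$, then $\dim V\ge 3+4+3$ or $\dim V\ge 4+2+4$, which is impossible. So, $g=6$ and $(n_+,n_0,n_-)=(3,2,3)$. The fixed locus consists of two planes, each with at most nine nodes, and a closed subset of a line. By Lemma \ref{curve}, $e(X^T\cap X^\circ)\ge -6-6-1$. This contradicts \eqref{euler}, since $4-2h_6=-16$.

Suppose that there is no fixed surface. Then $n_\pm\ge 4$, so $g\ge 6$ and $n_0\le 1$. Recall that there are at least two positive weights. If $n_+=4$, the fixed curves of positive weight lie in one plane or in two lines. Their total degree is at most $3$, because $X$ is cut out by cubics. If $n_+=5$, then $g=7$, and these curves lie in one $\bbP^3$, or in a plane and a line. Their total degree is at most $4$, because $X$ is cut out by quadrics. The same holds for the negative weights. By Lemma \ref{curve}, $e(X^T\cap X^\circ)\ge -7$, whereas $4-2h_g\le -10$.
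\end{proof}

\begin{proposition}\label{ranktwo}
If $g=8$ or $9$, then $\Aut(X)$ does not contain $T=\Gm^2$.
\end{proposition}

\begin{proof}
A faithful action of $T$ fixes no surface. Since $4-2h_g<0$, formula \eqref{euler} gives an irreducible fixed curve $\Gamma$ with $e(\Gamma\cap X^\circ)<0$. At its general point, the $a_i$ are $0,\beta,\gamma$, where $\beta,\gamma$ is a basis of the character lattice. The weight of $\Gamma$ is $w=\beta+\gamma$. At a node of $X$ on $\Gamma$, we may assume that $a_1=0$. Then $a_2=w$, and $a_3,a_4$ are nonzero by faithfulness. So, $\Gamma$ is smooth, and at each node on it one coordinate section has weight zero. Let $k$ be the number of these nodes, and let $p$ be the genus of $\Gamma$. We have $2p+k\ge 3$.

We claim that
\begin{equation}\label{five}
\dim V_w+\dim V_0\ge 5.
\end{equation}
The cotangent space of $X$ at $P\in\Gamma$ is the space of linear forms vanishing at $P$, modulo the differentials of the quadrics containing $X$. The relations among the forms from $V_0$ come from the quadrics of weight $w$, and only from their terms in $V_w\otimes V_0$. Thus, the image of $V_0$ in the cotangent space is the cokernel of a matrix with $\dim V_0$ rows, whose entries are linear forms in $P$. This cokernel is zero at a general point of $\Gamma$, where the coordinate sections have weights $w,\gamma,\beta$. It is nonzero at the nodes. Taking a maximal minor, we get
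\[
k\le\deg\Gamma\cdot\dim V_0.
\]
The curve $\Gamma$ is a component of $X\cap\bbP_w$, which is cut out by quadrics. If it is a line, then $k\ge 3$ and $\dim V_0\ge 3$. If it is a conic, then $k\ge 3$ and $\dim V_0\ge 2$. Otherwise, $\dim V_w\ge 4$. If equality holds, then $\Gamma$ is a space curve of degree at most $4$, so $p\le 1$, $k\ge 1$, and $V_0\ne 0$. This proves \eqref{five}.

Now, apply Lemma \ref{extreme} to the one-parameter subgroup $\lambda$ on which $\beta$ and $\gamma$ take the values $1$ and $-1$. We have $n_0\ge 5$, $n_\pm\ge 3$, and $\dim V\le 11$. So, all these are equalities. Hence, the space of $\lambda$-invariants is $V_w\oplus V_0$, and $\lambda$ fixes a plane $\Pi$ of weight $1$. The three coordinates on $\Pi$ have $T$-weights $\beta+c_iw$, where $c_1\ge c_2\ge c_3$.

Let $P\in\Pi$ be the point at which the first two of these coordinates vanish. They are coordinate sections at $P$. By \eqref{local}, the other coordinate sections are $\lambda$-invariant, so their $T$-weights are $0$ or $w$. Now, \eqref{sum} gives $2c_3\ge c_1+c_2$. Thus, $c_1=c_2=c_3$, and $T$ fixes $\Pi$ pointwise. This is a contradiction.
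\end{proof}

\section{The maximal number of nodes}
We can now put the pieces together.

\begin{theorem}\label{main}
For $g=3,4,5,6,7,8,9,10,12$, let
\[
\mu(g)=45,\ 34,\ 27,\ 22,\ 18,\ 16,\ 13,\ 12,\ 9,
\]
respectively.
\begin{itemize}
\item[(1)] A nodal prime Fano threefold of genus $g$ with exactly $N$ nodes exists if and only if $0\le N\le\mu(g)$.
\item[(2)] Every nodal prime Fano threefold of genus $g\le 7$ has a finite automorphism group.
\item[(3)] If $g\le 10$ and $X$ has $\mu(g)$ nodes, then $H^1(X,T_X)=0$, and $\Aut^0(X)$ is a torus of dimension $\mu(g)-m_g$.
\end{itemize}
\end{theorem}

\begin{proof}
For $g=3$ and $4$, the value $\mu(g)$ is attained by the Burkhardt quartic and by the Humbert complex \cite[\S 4]{DK}. For $5\le g\le 10$, it is attained by Propositions \ref{genus5}, \ref{genus8910}, and \ref{genus67}. For $g=12$, there is a toric Fano threefold of degree $22$ and Picard number one whose singularities are nine nodes \cite[\S 5]{Galkin}. By Proposition \ref{basic}, any subset of the nodes can be smoothed while keeping the others. By Theorem \ref{known} (2), the resulting threefolds are prime. So, all smaller values occur.

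Let $G=\Aut^0(X)$. It is a connected linear algebraic group, and it is a torus unless it contains $\Ga$.

If $g\le 7$, then $G$ is trivial by Corollary \ref{additive} and Proposition \ref{rankone}. This proves (2), and \eqref{moduli} gives $N+h^1(T_X)=\mu(g)$.

Let $g=8$ or $9$. If $G$ contains $\Ga$, then $N\le 2h_g+5<\mu(g)$. Otherwise, $G$ is a torus of dimension at most one by Proposition \ref{ranktwo}, and $N+h^1(T_X)\le m_g+1=\mu(g)$.

Let $g=10$ or $12$, and suppose first that $G$ has rank three. Then $X$ is toric. Its anticanonical polytope has $g+2$ lattice points, one of which is interior, and $e(X)$ is the number of its vertices. By \eqref{euler}, $N\le g+2h_g-3$. This is $11$ for $g=10$ and $9$ for $g=12$. So, we may assume that the rank of $G$ is at most two.

Let $g=10$. If $G$ contains $\Ga$, then $N\le 9$ by Corollary \ref{additive}. Otherwise, $N+h^1(T_X)\le m_{10}+2=12$. We have now proved the bound for $g\le 10$, and the cases of equality give (3).

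Finally, let $g=12$, and suppose that $N\ge 10$. By \eqref{moduli}, $\dim G\ge 4$. By Corollary \ref{additive2}, $G$ does not contain $\Ga^2$, so its unipotent subgroups have dimension at most one. A Borel subgroup of $G$ then has dimension at most three. Hence, $G$ is not solvable, and $\SL_2$ acts non-trivially on $X$. It fixes each node and acts trivially on $T^1$. Since $\SL_2$ is reductive, Proposition \ref{basic} shows that its fixed locus in the Hilbert scheme is smooth at $[X]$, with a tangent space that surjects onto $T^1$. Thus, $X$ has an $\SL_2$-invariant smoothing in the same $\bbP^{13}$.

The only smooth prime Fano threefold of genus $12$ with a non-trivial action of $\SL_2$ is the Mukai--Umemura threefold \cite[Theorem 1.1.2]{KPS}. For this threefold, $V\cong S^{12}\bbC^2\oplus\bbC$ \cite{MU}. So, $\SL_2$ has only one fixed point in $\bbP^{13}$, and $N\le 1$. This contradiction completes the proof.
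\end{proof}

\begin{remark}
The torus in (3) is visible in the construction of Section 4. The threefolds $X_8$, $X_9$, and $X_{10}$ admit the action $(x,y,z)\mapsto(tx,t^{-1}y,z)$. The second factor for $X_{10}$ comes from the homologies of the plane with center $p_0$ and with the fourth line as axis.
\end{remark}

\begin{remark}
We have not decided whether the threefold with $\mu(g)$ nodes is unique for $g\ge 5$. The proof uses both that the singularities are nodes and that the characteristic is zero, and it gives no statement about other terminal singularities or about positive characteristic.
\end{remark}

\end{document}
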